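# The Cox Model Extends to the Plane and No Further

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cox model has an unrestricted baseline, gives a distribution at every covariate value, and describes each period of follow-up without reference to later times. We determine the dimensions in which a regression model for joint failure times can keep these properties. For two failure times we construct such a model. It has Cox margins, a separate regression for the cross-ratio, and no constraints on its coefficients or baseline dependence. For three or more failure times no such model exists: the requirements force the covariates to have no effect on any pair of times. If closure under marginalization is required only for the edges of a graph, a model exists exactly when the graph is a forest. We also find the exact coefficient region in which the generalized Lehmann model is valid for all baselines. Finally, we give a semiparametrically efficient estimator for the new bivariate model under covariate-dependent censoring.

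**Keywords:** Bivariate survival function, Cross-ratio, Marginal models, Multivariate failure times, Variation independence

## 1 Introduction

The proportional hazards model of Cox (1972) can be used without checking that its ingredients fit together. Any baseline hazard, coefficient and covariate value give a distribution. Any covariate value can serve as the reference level. What the model says about the first two years of follow-up involves only the baseline in those years. We ask whether a model for several correlated failure times can have the same properties, with the dependence left as free as the baseline hazard.

The question matters whenever joint or conditional probabilities are wanted. Travis-Lumer et al. (2025) study the times to removal of the two eyes in bilateral retinoblastoma. In their data the selected parametric copula implied positive dependence, while nonparametric estimates indicated negative dependence. This is a reason to leave the dependence unspecified, provided that the resulting model is still a distribution.

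Earlier extensions give up one of these properties. Frailty and copula models (Clayton, 1978; Oakes, 1989; Marra and Radice, 2020) restrict the dependence to a parametric family. The proportional cross-ratio model of Hu, Nan and Lin (2019) has a parametric baseline cross-ratio. Achibi and Broniatowski (2009) work with min-infinitely divisible baselines. Prentice and Zhao (2021) put Cox models on the marginal single and double failure hazards, which need not be compatible with any joint law. Odds-ratio parametrizations (Wang, 1993) separate dependence from the margins, but survival up to a given time then depends in general on the odds ratios at later times.

The closest work is that of Travis-Lumer et al. (2025), who ask for an extension that is semiparametric, valid and interpretable. Their generalized Lehmann model raises the two margins and the dependence ratio to covariate-dependent powers. They prove validity under order constraints on these powers, leave necessary conditions open, and propose higher dimensions as a next step.

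We settle the existence question in every dimension. On the plane, a nonlinear Volterra equation turns any two marginal hazards and any dependence function into a joint law (Theorem 1). This yields a model with all the properties above. In dimension three or more, no choice of link function, dependence measure or parametrization can do so (Theorem 2 and Corollary 2). We also show why the Lehmann models need constraints (Propositions 1 and 2), and we estimate the bivariate model efficiently (Theorem 3).

The negative result uses the classical inequalities that restrict bivariate margins around a cycle (Vorob'ev, 1962; Bell, 1964; Barahona and Mahjoub, 1986). It is known that such margins cannot be chosen freely, and Bergsma and Rudas (2002) characterized variation independence for marginal log-linear parameters. These facts do not exclude a regression model that moves compatible margins to compatible margins. Theorem 2 excludes all such models at once.

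## 2 Preliminaries

Fix finite horizons $\tau_1,\dots,\tau_d>0$. Let $T_j$ be the $j$th failure time truncated at $\tau_j$, so that $T_j=\tau_j$ means no failure during follow-up. Let $\nu_j$ be Lebesgue measure on $[0,\tau_j]$ plus a unit atom at $\tau_j$, and let $\nu=\otimes_j\nu_j$. A law is *regular* if its $\nu$-density $f$ is bounded away from zero and infinity. Write $\mathcal P$ for the set of regular laws.

Let $S(t)=\Pr(T_j\ge t_j\text{ for all }j)$, with margins $S_j$ and marginal hazards $\lambda_j$. For $d=2$ define
$$
\lambda_{10}=-\frac{\partial_1S}{S},\quad \lambda_{01}=-\frac{\partial_2S}{S},\quad \lambda_{11}=\frac{\partial_1\partial_2S}{S},\quad c=\frac{\lambda_{11}}{\lambda_{10}\lambda_{01}},\quad D=\frac{S}{S_1S_2}.
$$
The cross-ratio $c$ (Clayton, 1978; Oakes, 1989) is the hazard of $T_2$ given $T_1=t_1$ divided by its hazard given $T_1>t_1$. The dependence ratio $D$ is the third factor in the decomposition of Dabrowska (1988).

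A regression model specifies the law $\Phi_\theta P$ at covariate value $\theta$ when the law at the reference level is $P$. For a covariate vector $z$, we apply the following definition along each line $\theta\mapsto\theta z$.

**Definition 1.** A *covariate action* is a family of maps $\Phi_\theta:\mathcal P\to\mathcal P$, $\theta\in\mathbb R$, such that:

1. $\Phi_0$ is the identity and $\Phi_{\theta+\theta'}=\Phi_\theta\circ\Phi_{\theta'}$;
2. for each $t$, the survival function of $\Phi_\theta P$ at $t$ is differentiable in $\theta$, and is continuous as $P$ moves along any line segment in $\mathcal P$.

It is a *Cox action* if it sends each margin $S_j$ to $S_j^{\exp(\alpha_j\theta)}$, for constants $\alpha_j\ne0$.

That each $\Phi_\theta$ maps $\mathcal P$ into $\mathcal P$ says that the baseline is unspecified and the model is always valid. Condition 1 says that recentering the covariate changes only the baseline.

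**Definition 2.** An action is *closed* for $J\subset\{1,\dots,d\}$ if the law of $(T_j)_{j\in J}$ under $\Phi_\theta P$ depends only on its law under $P$. It is *follow-up consistent* if, for each $t$, the law of $T\wedge t=(T_j\wedge t_j)_j$ under $\Phi_\theta P$ depends only on its law under $P$.

Follow-up consistency means that ending a study early leaves a model of the same kind, involving no part of the baseline that has become unobservable. Taking $t_j=\tau_j$ for $j\in J$ and $t_j=0$ otherwise shows that it implies closure for every $J$. For $d=1$, the Cox model is a follow-up consistent Cox action.

## 3 The model on the plane

### 3.1 The model

Fix a small $x_0\in(0,1)$ and a smooth function $\rho:(0,\infty)\to[1,\infty)$ such that
$$
\rho(x)=1\ \text{ for }x\ge x_0,\qquad \rho(x)\to\infty\ \text{ as }x\downarrow0 .
$$
For a covariate vector $Z$, the model is
$$
\begin{aligned}
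\lambda_1(t_1\mid Z)&=\lambda_1^0(t_1)e^{\alpha^TZ},\qquad
\lambda_2(t_2\mid Z)=\lambda_2^0(t_2)e^{\beta^TZ},\\
c(t\mid Z)&=\omega^0(t)\,e^{\gamma^TZ}\,\rho\{D(t\mid Z)\}.
\end{aligned}\tag{1}
$$
The functions $\lambda_1^0,\lambda_2^0,\omega^0$ are unspecified, apart from being bounded away from zero and infinity.

Wherever $D\ge x_0$, the cross-ratios are exactly proportional, and $e^{\gamma^TZ}$ is a ratio of cross-ratios. This holds on the whole window if the two marginal failure probabilities sum to at most $1-x_0$, because then $D\ge S\ge x_0$. It also holds if $\omega^0e^{\gamma^TZ}\ge1$ throughout, because $\partial_1\partial_2\log D=(c-1)\lambda_{10}\lambda_{01}$.

The factor $\rho$ therefore acts only under extreme negative dependence, but it cannot be omitted. A constant cross-ratio $c<1$ gives $S^{1-c}=S_1^{1-c}+S_2^{1-c}-1$, which can reach zero during follow-up.

### 3.2 The validity of the model

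Equation (1) is a nonlinear partial differential equation for $S(\cdot\mid Z)$. To study it, assign to each regular bivariate law the *coordinates*
$$
u=(u_1,u_2,u_{12})=\big(\log\lambda_1,\ \log\lambda_2,\ \log\{c/\rho(D)\}\big).
$$
Let $\mathcal U=L^\infty[0,\tau_1]\times L^\infty[0,\tau_2]\times L^\infty([0,\tau_1]\times[0,\tau_2])$, with respect to Lebesgue measure.

**Theorem 1.** *Let $d=2$. The map $P\mapsto u$ is a bijection from $\mathcal P$ onto $\mathcal U$. The inverse map $u\mapsto\log f$ is infinitely Fréchet differentiable in the supremum norm, and it and each of its derivatives are bounded on bounded sets. For each $t$, the law of $T\wedge t$ and the restriction of $u$ to $[0,t]$ determine each other.*

The proof is in Appendix A. Model (1) adds the constants $(\alpha^TZ,\beta^TZ,\gamma^TZ)$ to the coordinates of the baseline, which gives the following.

**Corollary 1.** *Model (1) defines a unique regular law for all $\alpha,\beta,\gamma$ and $Z$. Every regular law can be its baseline. Along each direction $z$ with $\alpha^Tz\neq0$ and $\beta^Tz\ne0$, it is a follow-up consistent Cox action.*

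Since any bounded functions may be added to the coordinates, the model remains valid with bounded external covariate paths $Z_1(t_1)$, $Z_2(t_2)$ and $Z_{12}(t_1,t_2)$. Independence corresponds to $u_{12}=0$. Thus covariates can change the sign of the dependence, and $\gamma$ remains identified at an independent baseline. Neither is possible in the Lehmann models. By uniqueness, symmetric coordinates give an exchangeable law.

### 3.3 Comparison with the Lehmann models

The generalized Lehmann model replaces a baseline $S$ by
$$
S^*=S_1^{\theta_1}S_2^{\theta_2}D^{\theta_3},\qquad (\theta_1,\theta_2,\theta_3)=(e^{\alpha^TZ},e^{\beta^TZ},e^{\gamma^TZ}).
$$

**Proposition 1.** *$S^*$ is a survival function for every regular baseline if and only if $1\le\theta_3\le\min(\theta_1,\theta_2)$.*

Sufficiency is due to Travis-Lumer et al. (2025). Necessity shows that their condition is the best one that does not involve the baseline. In particular, validity for all baselines at both $Z$ and $-Z$ forces $\theta_1=\theta_2=\theta_3=1$. Changing the link function does not help.

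**Proposition 2.** *Let $H(\theta,t,x,y,w)$ be differentiable in $\theta$ and continuous in $(x,y,w)$ for $\max(0,x+y-1)<w<\min(x,y)$, with $H(0,t,x,y,w)=w$. Suppose that, for every regular baseline and all $|\theta|<\theta_0$, there is a law with margins $S_1^{\exp(\alpha\theta)}$ and $S_2^{\exp(\beta\theta)}$ whose survival function for $t_1,t_2>0$ is*
$$H\{\theta,t,S_1(t_1),S_2(t_2),S(t)\}.$$
*Then $\alpha=\beta=0$.*

Both propositions are proved in Appendix B. The second explains why (1) is not a pointwise formula in survival probabilities.

## 4 Higher dimensions

**Theorem 2.** *Let $G$ be a simple graph on $\{1,\dots,d\}$.*

*(a) Suppose that a covariate action is closed for every edge of a cycle in $G$. Then, for every edge $\{i,j\}$ of that cycle and all $\theta$ and $P$, the law of $(T_i,T_j)$ is the same under $\Phi_\theta P$ as under $P$.*

*(b) If $G$ is a forest, then for any nonzero $\alpha_1,\dots,\alpha_d$ there is a Cox action with these coefficients that is closed for every edge of $G$.*

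*Hence a Cox action closed for every edge of $G$ exists if and only if $G$ is a forest.*

The proof is in Appendix C. The idea behind (a) is visible with three signs $\sigma_j=\pm1$ that record survival past fixed times. Every law satisfies
$$E(\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1)\ge-1,$$
and equality can hold while all three bivariate margins are regular. Since $\theta$ takes both signs, the action must preserve equality to first order. But each pair moves without reference to the other two. The resulting functional equations have only the zero solution.

A follow-up consistent action is closed for every pair. For $d\ge3$, every pair lies on a triangle. Together with Corollary 1, this gives our main conclusion.

**Corollary 2.** *A follow-up consistent Cox action exists if and only if $d\le2$. For $d\ge3$, every follow-up consistent covariate action leaves all univariate and bivariate margins unchanged.*

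Part (a) makes no assumption on the form of the marginal model. It applies equally to proportional odds margins, and to models in which covariates act only on pairwise dependence. In particular, no variant of the all-pairs hazard models of Prentice and Zhao (2021), or of a higher-dimensional Lehmann model, can be a covariate action with an effect on any pair.

**Remark 1.** The obstruction does not come from rough baselines. Restrict $\mathcal P$ to densities that are smooth on each face obtained by fixing which $T_j$ equal $\tau_j$. The proof of (a), with thresholds $t_j=\tau_j$, stays within this class. It shows that $S_j(\tau_j)$ cannot depend on $\theta$, so Cox margins remain impossible.

The construction in (b) uses $d(d+1)/2$ coefficient vectors, and the pair of times on each edge of $G$ follows model (1).

## 5 Estimation of model parameters

### 5.1 Fitting the model

Let $d=2$, and let $(C_1,C_2)$ be censoring times. We observe $n$ independent copies of $O=(X_1,X_2,\Delta_1,\Delta_2,Z)$, where $X_j=T_j\wedge C_j$ and $\Delta_j=I(T_j\le C_j,\,T_j<\tau_j)$. The parameter is
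$$\xi=(\alpha,\beta,\gamma,\log\lambda_1^0,\log\lambda_2^0,\log\omega^0).$$
Let $\|\xi\|_\infty$ and $\|\xi\|_2$ combine the Euclidean norm of the coefficients with the supremum and $L^2$ norms of the functions, respectively. The log-likelihood of one observation is
$$
\ell_\xi(O)=\log S+\Delta_1\log\lambda_{10}+\Delta_2\log\lambda_{01}+\Delta_1\Delta_2\log c,\tag{2}
$$
with all functions evaluated at $(X_1,X_2)$ given $Z$. We assume the following.

- **(C1)** $Z$ is bounded and has a nonsingular covariance matrix.
- **(C2)** $(C_1,C_2)$ is independent of $(T_1,T_2)$ given $Z$, and $\Pr(C_1\ge\tau_1,C_2\ge\tau_2\mid Z)\ge\pi_0>0$.
- **(C3)** The three functions in the true parameter $\xi_0$ have six continuous derivatives, and $\|\xi_0\|_\infty<M$.

The censoring law is otherwise arbitrary and is not estimated.

Let $H_n$ be the linear space of parameters whose functions are quintic splines on $N\asymp n^{1/11}$ equal intervals per axis, with a tensor product for $\log\omega^0$. Let $\hat\xi$ maximize $\sum_i\ell_\xi(O_i)$ over $\{\xi\in H_n:\|\xi\|_\infty\le M\}$. By Corollary 1 no validity constraints are needed, and every prediction is a proper distribution.

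**Theorem 3.** *Assume model (1) and (C1)–(C3). Let $\psi(\xi)$ be a linear combination of regression coefficients and finitely many survival probabilities $S(t\mid z)$. Then*
$$
\sqrt n\{\psi(\hat\xi)-\psi(\xi_0)\}=n^{-1/2}\sum_{i=1}^n\tilde\psi(O_i)+o_p(1),
$$
*where $\tilde\psi$ is the efficient influence function. The estimator is therefore asymptotically normal and attains the semiparametric efficiency bound $E\tilde\psi^2$.*

The proof, in Appendix D, is a sieve likelihood argument in the style of Shen (1997), made possible by the bounds in Theorem 1. Conditional survival probabilities follow by the delta method.

### 5.2 Variance estimates

In any basis of $H_n$, let $\hat I$ be the average outer product of the scores at $\hat\xi$, and let $\hat g$ be the gradient of $\psi$ there. Appendix D shows that $\hat g^T\hat I^{-1}\hat g$ converges in probability to $E\tilde\psi^2$.

## 6 Discussion

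With two failure times, an unspecified baseline, unconstrained coefficients and consistency across follow-up periods can be had together. With three, one of them must go, and each possible concession leads to a model.

- One may restrict the baseline. The map $S\mapsto S^{\exp(\theta)}$ is valid in every dimension for min-infinitely divisible laws.
- One may fix a privileged reference level. For $\theta\ge0$, take the minimum of each $T_j$ and an independent time with hazard $(e^\theta-1)\lambda_j$. This gives Cox margins for every baseline, but the map cannot be reversed on $\mathcal P$.
- One may give up the finite horizon. Holding an arbitrary copula fixed is always valid, but predictions then involve the baseline at times beyond follow-up.
- One may choose a forest of pairs, as in Theorem 2(b).

Several limitations remain. The function $\rho$ is a modelling choice. The smoothness in (C3) has not been optimized, and we have not studied finite-sample performance. The forest model depends on an ordering of the variables and on the horizon. We have not characterized the families of larger margins for which closure is possible.

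## Appendix A. Proof of Theorem 1

A regular law has bounded coordinates. Indeed $f$, $S$, $-\partial_1S=\int_{[t_2,\tau_2]}f(t_1,v)\,\nu_2(dv)$ and $-\partial_2S$ are bounded away from zero and infinity, because $\nu_j$ has an atom at $\tau_j$.

Conversely, let $\|u\|_\infty\le M$ and take bounded Borel versions. Put $\lambda_j=e^{u_j}$ and $S_j=\exp(-\int_0^{t_j}\lambda_j)$. Let $I_j$ denote integration from $0$ to $t_j$ in the $j$th argument. For a bounded function $a(t_1,t_2)$ define
$$
p=\lambda_1-I_2a,\qquad q=\lambda_2-I_1a,\qquad D=\exp(I_1I_2a),\qquad S=S_1S_2D .
$$
Then $-\partial_1\log S=p$, $-\partial_2\log S=q$ and $\partial_1\partial_2S=S(pq+a)$. A regular law has coordinates $u$ exactly when its survival function has this form, with $p,q>0$ and
$$
a=\{e^{u_{12}}\rho(D)-1\}\,pq.\tag{A.1}
$$

*Step 1: a clipped equation.* Choose $x_1\in(0,1)$ with $\rho\ge e^M$ on $(0,x_1]$, and set
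$$
s_0=e^{-e^M(\tau_1+\tau_2)},\qquad L=\frac{e^M}{x_1s_0},\qquad \delta=\min\{x_1,e^{-L(\tau_1+\tau_2)}\}.
$$
Note that $S_1S_2\ge s_0\ge\delta$. Let $\bar p,\bar q$ be $p,q$ clipped to $[0,L]$. Let $\bar D$ be $D$ clipped to $[\delta,1/\delta]$, and put $\bar c=e^{u_{12}}\rho(\bar D)$. Consider the equation
$$a=(\bar c-1)\bar p\bar q.$$
Its right side is a bounded Lipschitz function of $I_1a$, $I_2a$ and $I_1I_2a$. In the norm $\sup_t e^{-b(t_1+t_2)}|a(t)|$, these three operators have norms at most $1/b$, $1/b$ and $1/b^2$. For large $b$ the right side is a contraction, so there is a unique bounded solution.

*Step 2: the clipping is inactive.* For fixed $t_1$ we have $\partial_2p=(1-\bar c)\bar p\bar q$. Hence $|\partial_2p|\le B|p|$, with $B$ depending only on $M$. Since $p(t_1,0)\ge e^{-M}$, Gronwall's inequality gives $p\ge e^{-M-B\tau_2}$. The same argument applies to $q$. Thus $S$ decreases in each argument, and $D\le1/s_0\le1/\delta$.

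Because $\bar c>0$ and $0\le\bar p\bar q\le pq$,
$$
\partial_2(Sp)=S\{(1-\bar c)\bar p\bar q-pq\}\le0 .
$$
Therefore $Sp\le S_1\lambda_1\le e^M$, and $p\le L$ wherever $S\ge x_1s_0$.

Wherever $S\le x_1s_0$, we have $D\le x_1$. There $\bar D\le x_1$, so $\bar c\ge1$ and $\partial_2p\le0$. The function $t_2\mapsto S(t_1,t_2)$ is continuous and decreasing, and it starts above $x_1s_0$. It follows that $p\le L$ everywhere. Likewise $q\le L$. Finally,
$$D\ge S\ge e^{-L(\tau_1+\tau_2)}\ge\delta.$$
So $a$ solves (A.1). Moreover, $S,p,q$ and $c=e^{u_{12}}\rho(D)$ lie between positive constants depending only on $M$.

*Step 3: the law.* Define
$$
f=S\,p^{e_1}q^{e_2}c^{e_1e_2},\qquad e_j=I(t_j<\tau_j).
$$
Integrating over the interior, the two upper edges and the corner gives $\int_{s\ge t}f\,d\nu=S(t)$. Thus $f$ is a regular density with coordinates $u$.

Two bounded solutions of (A.1) with $p,q>0$ both solve the clipped equation once $L$ and $1/\delta$ are large enough. They therefore coincide almost everywhere, which proves that the map is a bijection. The same uniqueness holds on each rectangle $[0,t]$, where (A.1) involves only the restriction of $u$. Conversely, $S$ on $[0,t]$ determines $u$ there. This proves the last assertion of the theorem.

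*Step 4: smoothness.* The difference of the two sides of (A.1) is a smooth function of $(a,u)$ in the supremum norm, with derivatives bounded on bounded sets. Its derivative in $a$ is $\mathrm{Id}-V$, where
$$V=b_1I_1+b_2I_2+b_{12}I_1I_2$$
and the functions $b_1,b_2,b_{12}$ are bounded in terms of $M$. As in Step 1, $V$ is a contraction in a weighted supremum norm. Hence $(\mathrm{Id}-V)^{-1}$ is bounded in terms of $M$. The implicit function theorem and repeated differentiation show that $a$ is smooth in $u$, with derivatives bounded on bounded sets. By Step 2, so are the logarithms of $S,p,q,c$ and $f$. ∎

We record two by-products. First, Young's inequality shows that $V$ is also a contraction in the corresponding weighted $L^2$ norm. The derivatives in a direction $\dot u$ therefore satisfy
$$
\sup_t|\dot S(t)|\lesssim\|\dot a\|_2+\|\dot u\|_2\lesssim\|\dot u\|_2 .\tag{A.2}
$$
Second, the proof works equally for everywhere-defined bounded Borel functions, and for functions with an additional measurable argument. All bounds depend only on $M$, given $\tau$ and $\rho$, and the contraction iterates preserve joint measurability.

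## Appendix B. Proofs of Propositions 1 and 2

**Proof of Proposition 1.** Differentiation gives
$$
\lambda_{10}^*=(\theta_1-\theta_3)\lambda_1+\theta_3\lambda_{10},\qquad
\lambda_{11}^*=\lambda_{10}^*\lambda_{01}^*+\theta_3(\lambda_{11}-\lambda_{10}\lambda_{01}),
$$
and the symmetric formula for $\lambda_{01}^*$. Under the stated condition, $\lambda^*_{10}\ge\theta_3\lambda_{10}$ and $\lambda^*_{01}\ge\theta_3\lambda_{01}$. Hence $\lambda^*_{11}\ge(\theta_3^2-\theta_3)\lambda_{10}\lambda_{01}\ge0$, which proves sufficiency.

For necessity, note that any law with regular univariate margins has a survival function that is a pointwise limit of regular ones. To see this, make the coordinates conditionally independent within the cells of a fine grid, keeping the margins, and mix in a small multiple of the product law. Monotonicity and the rectangle inequalities pass to the limit. So $S^*$ must be valid for every such baseline with $S(\tau)>0$.

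First take $T_1/\tau_1=T_2/\tau_2$, with smooth regular margins. Where $t_1/\tau_1<t_2/\tau_2$ we have $\lambda_{10}=0$, so $\lambda_{10}^*\ge0$ forces $\theta_3\le\theta_1$. Symmetrically, $\theta_3\le\theta_2$.

Next take $S=S_1+S_2-1$, with smooth regular margins satisfying $S_1(\tau_1)=S_2(\tau_2)=(1+\varepsilon)/2$. Then $\lambda_{11}=0$ and
$$
\frac{\lambda^*_{11}}{\lambda_{10}\lambda_{01}}=\prod_{j=1}^2\Big\{(\theta_j-\theta_3)\frac{S}{S_j}+\theta_3\Big\}-\theta_3 .
$$
Letting $t\to\tau$ and then $\varepsilon\to0$ gives $\theta_3^2\ge\theta_3$. ∎

**Proof of Proposition 2.** Fix regular margins. Choose intervals $A_j=[s_j,s_j')$ with $0<s_j<s_j'<\tau_j$ and a common probability $h$. Let the baseline put mass $h$ on $A_1\times A_2$ and mass $1-h$ on $A_1^c\times A_2^c$, with conditional independence on each set. At the four corners of $A_1\times A_2$, the triple $(S_1,S_2,S)$ lies in the domain of $H$. Let $g(\theta)$ be the rectangle increment of $H$ over these corners.

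Mixing this baseline with the product of its margins gives regular laws. Passing to the limit gives
$$
g(\theta)\le\Pr\nolimits_\theta(T_j\in A_j),\qquad j=1,2,
$$
with equality at $\theta=0$. All three functions are differentiable, so their derivatives at zero agree. With $x=S_1(s_1)$, $y=S_2(s_2)$ and $\phi(x)=x\log x$, this says
$$
\alpha\{\phi(x)-\phi(x-h)\}=\beta\{\phi(y)-\phi(y-h)\}.
$$
For small $h$, the values $x$ and $y$ vary freely over intervals. Strict convexity of $\phi$ forces $\alpha=\beta=0$. ∎

## Appendix C. Proof of Theorem 2

### C.1 Cycles

Label the cycle $1,\dots,k$, with $k\ge3$ and indices taken modulo $k$. Edge $j$ joins $j$ and $j+1$. Whenever we construct a law on the cycle, the remaining coordinates are given a fixed independent regular law.

By closure, $\Phi_\theta$ induces an action on the regular bivariate laws of each edge, and this action satisfies Definition 1. It is also closed for each vertex. Indeed, let $P$ and $P'$ have the same first margin. Glue the $\{1,2\}$-margin of $P$ and the $\{k,1\}$-margin of $P'$ conditionally independently given $T_1$. The image of the glued law has the same first margin as both $\Phi_\theta P$ and $\Phi_\theta P'$.

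Fix thresholds $t_j\in(0,\tau_j]$. Put $\sigma_j=1$ if $T_j\ge t_j$, and $\sigma_j=-1$ otherwise. Write
$$m_j=E\sigma_j,\qquad r_j=E\sigma_j\sigma_{j+1}.$$
For a regular law $\mu$ on edge $j$, define
$$
W_j(\mu)=\frac{d}{d\theta}\,r_j(\Phi_\theta\mu)\Big|_{\theta=0}.
$$
Steps 1–4 show that $W_j\equiv0$.

*Step 1: an identity on the boundary.* Let $\epsilon\in\{\pm1\}^k$ have product $-1$. Call edge $j$ *broken* if $\sigma_j\sigma_{j+1}\ne\epsilon_j$. The number of broken edges is always odd. Hence every law satisfies
$$
\sum_j\epsilon_jr_j\le k-2,\tag{C.1}
$$
with equality when exactly one edge is broken almost surely. There are $2k$ sign configurations with exactly one broken edge, indexed by that edge $j$ and the value of $\sigma_j$.

Call a law $Q$ *tight* if it is concentrated on these configurations and its density is bounded away from zero and infinity there. Its edge margins $Q_j$ are regular, because all four sign patterns occur on each edge.

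Let $P^*$ be regular. For $0<s\le1$ the law $(1-s)Q+sP^*$ is regular, and its image under $\Phi_\theta$ satisfies (C.1). Let $s\to0$, using continuity of the edge actions along segments. We obtain $\sum_j\epsilon_jr_j(\Phi_\theta Q_j)\le k-2$ for all $\theta$, with equality at $\theta=0$. Therefore
$$
\sum_j\epsilon_jW_j(Q_j)=0\qquad\text{for every tight }Q.\tag{C.2}
$$

*Step 2: $W_1(\mu)$ depends only on $r_1(\mu)$ and the two margins of $\mu$.* Let $\mu$ and $\mu'$ agree in these respects, and put $\chi=\mu'-\mu$. Then $\chi$ has zero margins and zero mass on each of the four sign cells. Let $\Pi_j$ average a density in its $j$th argument, with respect to $\nu_j$, over each of the sets $\{\sigma_j=1\}$ and $\{\sigma_j=-1\}$. Then $\Pi_2\Pi_1\chi=0$.

Fix $\epsilon$. For $i=2,\dots,k$, define a linear map $L_i$ that extends a signed measure for $(T_1,T_2)$ to the whole cycle, as follows.

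- If edge 1 is broken, choose $\sigma_3,\dots,\sigma_k$ so that no other edge is broken.
- Otherwise choose them so that edge $i$ alone is broken.
- Then draw $T_3,\dots,T_k$ independently from the normalized $\nu_j$ on their sign sets.

The law $Q=(k-1)^{-1}\sum_iL_i\mu$ is tight, and $Q_1=\mu$.

Under $L_2$, the signs $\sigma_3,\dots,\sigma_k$ are functions of $\sigma_1$. Hence the margins of $L_2\zeta$ on edges $2,\dots,k$ vanish whenever $\Pi_1\zeta=0$ and $\zeta$ has zero first margin. Under $L_k$, these signs are functions of $\sigma_2$. Hence the same margins of $L_k\zeta$ vanish whenever $\Pi_2\zeta=0$ and $\zeta$ has zero second margin. It follows that
$$
\tilde\chi=L_2(\chi-\Pi_1\chi)+L_k(\Pi_1\chi)
$$
has margin $\chi$ on edge 1 and zero margin on every other edge.

The density of $\tilde\chi$ is bounded and supported on the $2k$ configurations. So $Q+s\tilde\chi$ is tight for small $|s|$, and (C.2) gives $W_1(\mu+s\chi)=W_1(\mu)$. The same argument applies at every point of the segment from $\mu$ to $\mu'$. Thus $W_1$ is locally constant on the segment, and $W_1(\mu')=W_1(\mu)$.

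*Step 3: reduction to $2\times2$ tables.* For each $j$, fix the two conditional laws of $T_j$ given $\sigma_j$, with densities bounded away from zero and infinity on their sign sets. The numbers $(m_j,m_{j+1},r_j)$ determine the table of $(\sigma_j,\sigma_{j+1})$. Its entries are positive exactly when
$$
1+r_j>|m_j+m_{j+1}|,\qquad 1-r_j>|m_j-m_{j+1}|.\tag{C.3}
$$
Let $w_j(m_j,m_{j+1},r_j)$ be the value of $W_j$ at the law with this table in which the times are drawn independently from the fixed conditional laws. It is measurable in $r_j$, as a pointwise limit of continuous difference quotients.

Put $y_j=(1-\epsilon_jr_j)/2$, the probability that edge $j$ is broken. We claim that
$$
\sum_j\epsilon_jw_j(m_j,m_{j+1},r_j)=0\quad\text{if (C.3) holds for all }j\text{ and }\sum_jy_j=1.\tag{C.4}
$$

To prove this, consider the configuration with edge $j$ broken and $\sigma_j=s$. Give it the probability that table $j$ assigns to $(s,-\epsilon_js)$. These $2k$ weights are positive and sum to one, and the resulting law has the prescribed $r_j$. Since
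$$\sigma_j-\epsilon_j\sigma_{j+1}=2\sigma_jI(\text{edge }j\text{ broken}),$$
the errors $e_j=E\sigma_j-m_j$ satisfy $e_j=\epsilon_je_{j+1}$. The product of the $\epsilon_j$ is $-1$, so every $e_j$ is zero. Drawing the times from the fixed conditional laws gives a tight law, and (C.2) yields (C.4).

*Step 4: solving (C.4).* We proceed in three stages.

(i) Suppose that all $m_j=0$. Fix $\epsilon$ and put $g_j(y)=\epsilon_jw_j\{0,0,\epsilon_j(1-2y)\}$ for $0<y<1$. Then $\sum_jg_j(y_j)=0$ on the open simplex. Since $k\ge3$, for $i\ne j$ we have
$$
g_i(y+h)-g_i(y)=g_j(y'+h)-g_j(y')\qquad(y,y',h>0,\ y+y'+h<1).
$$
Taking $y'$ small shows that the increments of $g_i$ do not depend on their starting point. A measurable function with this property is affine, and the display shows that the slopes agree. Hence $w_j(0,0,r)=\kappa_0r+\kappa_j$.

Now (C.4) gives $(k-2)\kappa_0+\sum_j\epsilon_j\kappa_j=0$ for every $\epsilon$ with product $-1$. Under the uniform law on these sign vectors, the $\epsilon_j$ have mean zero and are pairwise uncorrelated. So $\kappa_0=\kappa_1=\dots=\kappa_k=0$.

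(ii) Suppose that $m_j=0$ for $j\ne1$. By (i), edges $2,\dots,k-1$ contribute nothing to (C.4). Their $y_j$ are free in $(0,1)$, and $\epsilon_2$ can be used to fix the product of the signs. Thus, for any signs $\epsilon_1,\epsilon_k$ and any $|r_1|,|r_k|<1-|m_1|$,
$$
\epsilon_1r_1+\epsilon_kr_k>0\quad\Longrightarrow\quad
\epsilon_1w_1(m_1,0,r_1)+\epsilon_kw_k(0,m_1,r_k)=0 .
$$
Take $r_1\ne0$, $r_k=0$, $\epsilon_1=\operatorname{sign}r_1$, and both values of $\epsilon_k$. This gives $w_1(m_1,0,r_1)=w_k(0,m_1,0)=0$. Exchanging the roles of the two edges shows that $w_1(m_1,0,\cdot)$ and $w_k(0,m_1,\cdot)$ vanish identically. The same holds at every vertex.

(iii) Let $(m_1,m_2,r_1)$ be any triple satisfying (C.3), and set the other $m_j$ to zero. By (i) and (ii), only edge 1 contributes to (C.4). Choose $\epsilon_1$ so that $|m_1+\epsilon_1m_2|=|m_1|+|m_2|$. By (C.3),
$$
\tfrac12(|m_1|+|m_2|)<1-y_1<1 .
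$$
The constraints on the other edges are
$$\tfrac12|m_2|<y_2<1-\tfrac12|m_2|,\qquad \tfrac12|m_1|<y_k<1-\tfrac12|m_1|,$$
and $0<y_j<1$ for $2<j<k$. So $y_2+\dots+y_k$ ranges over an open interval whose left end is $(|m_1|+|m_2|)/2$ and whose right end exceeds one. It can therefore equal $1-y_1$, and (C.4) gives $w_1(m_1,m_2,r_1)=0$.

The conditional laws in Step 3 were arbitrary. By Step 2, $W_1(\mu)=0$ for every regular $\mu$. The same holds on every edge.

*Step 5: the margins are fixed.* By the group property,
$$\frac{d}{d\theta}r_1(\Phi_\theta\mu)=W_1(\Phi_\theta\mu)=0,$$
so the action preserves $r_1$.

Take any regular law for $T_1$, with $m_1=m$, and a regular law for $T_2$ with $m_2=m$. Let $m_1',m_2'$ be the corresponding means after applying $\Phi_\theta$. Since the action is invertible and closed for each vertex, it maps the regular couplings of the two margins onto the regular couplings of their images. The ranges of $r_1$ over these two sets must therefore agree. By (C.3),
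$$
(2|m|-1,\ 1)=\big(|m_1'+m_2'|-1,\ 1-|m_1'-m_2'|\big).
$$
Thus $m_1'=m_2'$ and $|m_1'|=|m|$. Continuity in $\theta$ gives $m_1'=m$.

By symmetry, the action preserves every $m_j$ and every $r_j$. Hence it preserves
$$\Pr(T_j\ge t_j,\,T_{j+1}\ge t_{j+1})=(1+m_j+m_{j+1}+r_j)/4.$$
The thresholds were arbitrary, which proves (a). ∎

### C.2 Forests

We use the pair-by-pair construction of Joe (1996) and Bedford and Cooke (2002), with the coordinates of Theorem 1 in place of copulas.

Extend $G$ to a spanning tree. Label the vertices so that each $j\ge2$ has exactly one neighbour $\pi(j)<j$. For each $j\ge2$, list $1,\dots,j-1$ as $i_1=\pi(j),i_2,\dots,i_{j-1}$. Assign to a regular law the coordinates $u_j=\log\lambda_j$ and $u_{j,l}$, $1\le l<j$. Here $u_{j,l}$ is the third coordinate, in the sense of Theorem 1, of the conditional law of $(T_{i_l},T_j)$ given $(T_{i_1},\dots,T_{i_{l-1}})$.

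These bounded functions can be chosen freely, and they determine the law. To see this, suppose that the law of $(T_1,\dots,T_{j-1})$ has been constructed. The function $u_j$ gives the law of $T_j$. Suppose also that the law of $(T_{i_1},\dots,T_{i_{l-1}},T_j)$ has been constructed. Then the conditional laws of $T_{i_l}$ and of $T_j$, given $(T_{i_1},\dots,T_{i_{l-1}})$, are known and uniformly regular.

Apply Theorem 1 with the conditioning variables as an additional argument. It puts the uniformly regular couplings of these two conditional laws in bijection with bounded functions $u_{j,l}$. Induction on $l$ and $j$ gives a bijection between $\mathcal P$ and the space of coordinates, smooth in both directions.

Let $\Phi_\theta$ add $\alpha_j\theta$ to $u_j$ and $\gamma_{jl}\theta$ to $u_{j,l}$, for any constants $\gamma_{jl}$. This is a Cox action. The law of $(T_{\pi(j)},T_j)$ has bivariate coordinates $(u_{\pi(j)},u_j,u_{j,1})$, so the action is closed for every edge of the tree. This proves (b). ∎

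## Appendix D. Proof of Theorem 3

Write $P$ and $\mathbb P_n$ for the true and empirical expectations. Write $\dot\ell$, $\ddot\ell$ and $\dot\psi$ for derivatives at $\xi_0$. By Appendix A, the first three derivatives of $\ell_\xi(O)$ and $\psi(\xi)$ are uniformly bounded in the supremum norm on bounded sets. By (A.2), $|\dot\psi[h]|\lesssim\|h\|_2$.

Let $K=\dim H_n\asymp n^{2/11}$. We use three standard spline facts (Schumaker, 2007):

- $\|h\|_\infty\lesssim\sqrt K\|h\|_2$ for $h\in H_n$;
- there is $\xi_n\in H_n$ with $\|\xi_n-\xi_0\|_\infty=O(N^{-6})=o(n^{-1/2})$;
- the spline spaces approximate every continuous function uniformly as $N\to\infty$.

*Step 1: a Hellinger bound.* Given $(C,Z)$, the density of $T\wedge C$ is $e^{\ell_\xi}$, which is a function of $O$. The Hellinger distance $d_H$ between two observed-data laws is therefore unchanged if $C$ is also revealed. Restricting to $\{C\ge\tau\}$ and using (C2), we obtain on bounded parameter sets
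$$
d_H^2(\xi,\xi')\gtrsim E\|f_\xi(\cdot\mid Z)-f_{\xi'}(\cdot\mid Z)\|_{L^2(\nu)}^2 .
$$
The coordinates $u$ are smooth functions of $f$, $S$, $-\partial_1S$, $-\partial_2S$ and the marginal densities and survival functions. These quantities range over compact subsets of $(0,\infty)$, and each is an $L^2$-bounded linear image of $f$. Hence $\|u-u'\|_2\lesssim\|f-f'\|_{L^2(\nu)}$. Together with (C1), this gives
$$
d_H^2(\xi,\xi')\gtrsim\|\xi-\xi'\|_2^2 .\tag{D.1}
$$
Differentiating along $\xi_0+sh$ shows that the information $\mathcal I(h,h')=P\dot\ell[h]\dot\ell[h']$ satisfies $\mathcal I(h,h)\gtrsim\|h\|_2^2$.

*Step 2: the rate.* Since $n\,d_H^2(\xi_n,\xi_0)\to0$, the two sample laws merge in total variation. In this step we may therefore assume that the data come from $\xi_n$.

Cover the parameter set by a $1/n$-net in the supremum norm, with $\exp\{O(K\log n)\}$ points. The net point nearest to $\hat\xi$ has log-likelihood ratio against $\xi_n$ at least $-B$, for a constant $B$. Apply Markov's inequality to the square root of the likelihood ratio and use (D.1). For a fixed net point $\xi$, this event has probability at most $e^{B/2}\exp(-bn\|\xi-\xi_n\|_2^2)$, for some $b>0$.

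A union bound shows that $\hat h=\hat\xi-\xi_n$ satisfies
$$
\|\hat h\|_2=O_p\big(\sqrt{K\log n/n}\big),\qquad
\|\hat h\|_\infty=O_p\big(K\sqrt{\log n/n}\big)=o_p(1).
$$
In particular, $\hat\xi$ is an interior maximizer with probability tending to one.

*Step 3: the efficient influence function.* Let $\mathcal T$ be the $L^2(P)$ closure of the scores $\dot\ell[h]$ in smooth directions $h$. By Step 1, the map $\dot\ell[h]\mapsto\dot\psi[h]$ extends to a bounded linear functional on $\mathcal T$. Let $\tilde\psi\in\mathcal T$ represent it. Since $E(\dot\ell[h]\mid C,Z)=0$, the scores for the law of $(C,Z)$ are orthogonal to $\mathcal T$. So $\tilde\psi$ is the efficient influence function.

Let $\dot\ell[v_n]$ be the projection of $\tilde\psi$ onto $\dot\ell[H_n]$. Then $\mathcal I(v_n,h)=\dot\psi[h]$ for $h\in H_n$. Also $\|v_n\|_2\lesssim1$ and $\|v_n\|_\infty\lesssim\sqrt K$. By uniform spline approximation, $\dot\ell[v_n]\to\tilde\psi$ in $L^2(P)$.

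*Step 4: the expansion.* Put $e_n=\xi_n-\xi_0$. Expanding the score equation in the direction $v_n$ gives
$$
0=\mathbb P_n\dot\ell[v_n]+\mathbb P_n\ddot\ell[v_n,\hat h+e_n]+O_p(K^{5/2}\log n/n).
$$
The remainder is $O_p(n^{-6/11}\log n)=o_p(n^{-1/2})$. By the information identity and the Cauchy–Schwarz inequality,
$$
P\ddot\ell[v_n,\hat h+e_n]=-\dot\psi[\hat h]+O(\|e_n\|_\infty).
$$
Chebyshev's inequality gives $(\mathbb P_n-P)\ddot\ell[v_n,e_n]=O_p(\sqrt{K/n}\,\|e_n\|_\infty)$.

Now expand $\hat h$ in an orthonormal basis of $H_n$. The basis elements have supremum norm $O(\sqrt K)$, so
$$
(\mathbb P_n-P)\ddot\ell[v_n,\hat h]=O_p\big(\|\hat h\|_2K^{3/2}n^{-1/2}\big)=o_p(n^{-1/2}).
$$
Combining these bounds,
$$\dot\psi[\hat h]=\mathbb P_n\dot\ell[v_n]+o_p(n^{-1/2})=\mathbb P_n\tilde\psi+o_p(n^{-1/2}).$$
Finally,
$$\psi(\hat\xi)-\psi(\xi_0)=\dot\psi[\hat h]+O_p(\|e_n\|_\infty+\|\hat h\|_\infty^2),$$
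and the last term is $o_p(n^{-1/2})$. This proves the theorem. ∎

*Variance estimates.* In an orthonormal basis of $H_n$, the operator norm of $\hat I-\mathcal I$ is
$$O_p(K\|\hat\xi-\xi_0\|_\infty+K^2n^{-1/2})=o_p(1).$$
The error in $\hat g$ is $O_p(\sqrt K\|\hat\xi-\xi_0\|_\infty)=o_p(1)$. The eigenvalues of $\mathcal I$ are bounded away from zero, and the gradient of $\psi$ is bounded. Hence
$$\hat g^T\hat I^{-1}\hat g=\mathcal I(v_n,v_n)+o_p(1),$$
which converges in probability to $P\tilde\psi^2$.
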